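\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9.5in]}{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boundary regularity for the $p$-Poisson equation]{Optimal boundary regularity for the generalized $p$-Poisson equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
$$-\dv\big(\langle A\nabla u,\nabla u\rangle^{\frac{p-2}{2}}A\nabla u\big)=-\dv\hh+f$$
in $\R^n$, with $\hh\in C^{1-n/q}$, $f\in L^q$ and $q>n$. We prove that at every Dirichlet boundary point the gradient is H\"older continuous with the optimal exponent $\gamma=(1-n/q)/\max\{1,p-1\}$. This holds for all $n\ge2$ and $1<p<\infty$ with $\gamma<1$. In particular, the estimate predicted by the $C^{p'}$ conjecture holds at Dirichlet boundary points in every dimension and for every $p>2$. We also show that $C^{1,\gamma}$ regularity in the closed domain, with Dirichlet or Neumann conditions, holds whenever the interior conjecture does. Finally, we prove the interior conjecture for $2<p\le17/8$ in every dimension.
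\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the best H\"older exponent, at the boundary of a domain in $\R^n$, for the gradient of solutions to
\begin{equation}\label{eq}
-\dv\big(\langle A\nabla u,\nabla u\rangle^{\frac{p-2}{2}}A\nabla u\big)=-\dv\hh+f .
\end{equation}
A function of one variable shows what can be hoped for. If $u=x_n^{1+a}$ in $\{x_n>0\}$, then $u$ vanishes on the boundary and
\begin{equation}\label{ex}
|\nabla u|^{p-2}\nabla u=(1+a)^{p-1}x_n^{a(p-1)}e_n .
\end{equation}
So $\hh\in C^\Gamma$ gives at best $\nabla u\in C^{\Gamma/(p-1)}$. For $a=1/(p-1)$ the divergence of \eqref{ex} is constant. The corresponding interior question is well known.

\medskip
\noindent\textbf{Conjecture} ($C^{p'}$ conjecture). If $p>2$ and $\dv(|\nabla u|^{p-2}\nabla u)\in L^\infty$, then $u\in C^{1,1/(p-1)}_{loc}$.
\medskip

For $n=2$ this was proved by Ara\'ujo, Teixeira and Urbano \cite{ATU}. See \cite{LL,AZ} for $f\in L^q$ and for variable coefficients. Haque \cite[Theorems 2.6 and 2.7]{H} ext ended the planar result to \eqref{eq} and up to the boundary, with Dirichlet or Neumann conditions. His proof reflects the limiting solution across the boundary and applies the planar interior estimate, so it is confined to $n=2$.

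For $n\ge3$ the conjecture is known for special classes of solutions \cite{ATU2,O1} and, through recent preprints, in two ranges of $p$. Lee and Lee \cite{Le} prove it for $2<p<2+\varepsilon_n$, with an unspecified $\varepsilon_n>0$. Near $p=2$, Oh \cite{O2} also finds the exact exponent for $p$-harmonic functions. Ma, Wang and Zhu prove the conjecture for $p\ge p_\infty(n)$ in \cite{MWZ1}. In \cite{MWZ2} they show that it is equivalent to a strictly better estimate for $p$-harmonic functions.

Our main result, Theorem \ref{main1}, is that \emph{at Dirichlet boundary points the optimal estimate holds for all $n$ and all $p$}. No sharp interior information is used. The starting point is that a nonzero $p$-harmonic function which vanishes on a hyperplane, and has a critical point there, must change sign. We estimate the product of its two phases by a maximum principle in two points. The barrier depends only on the heights of the two points and on their distance. As a result the computation takes place in a plane, and the dimension drops out. The product of the phases is suggested by the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. The doubling of variables is that of Ishii and Lions \cite{IL}, with test vectors from the reflection coupling \cite{LR}.

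Our second result, Theorem \ref{main2}, extends both theorems of \cite{H} to every pair $(n,p)$ for which the interior conjecture holds. It also establishes the conjecture in the explicit range $2<p\le17/8$, independent of $n$. We do not prove the interior conjecture in full. For $n\geq 3$ and intermediate $p$, optimal regularity away from the boundary remains open.

Section 2 collects known estimates and states the main results. Section 3 derives them from two theorems on $p$-harmonic functions. These two theorems contain the new ideas and are proved in Sections 4 and 5.

\section{Preliminaries and statements of the main results}

We write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$, $B_r'=B_r\cap\{x_n=0\}$, $v^\pm=\max\{\pm v,0\}$ and $p'=p/(p-1)$. Throughout, $n\ge2$, $1<p<\infty$ and $n<q\le\infty$, with $q<\infty$ if $p\le2$. We set
$$\Gamma=1-\frac nq,\qquad \gamma=\frac{\Gamma}{\max\{1,p-1\}}\in(0,1).$$
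When $\Gamma=1$, $C^\Gamma$ means Lipschitz. Our standing assumptions are that $\Om$ is a $C^{1,\gamma}$ domain with outer normal $\nu$, that $A\in C^\gamma(\overline\Om)$ is symmetric and uniformly positive definite, that $\hh\in C^\Gamma(\overline\Om)$, and that $f\in L^q(\Om)$. The boundary condition is one of
\begin{align}
u&=g, && g\in C^{1,\gamma}(\partial\Om),\tag{D}\\
\langle A\nabla u,\nabla u\rangle^{\frac{p-2}2}\langle A\nabla u,\nu\rangle&=|g|^{p-2}g, && g\in C^{\gamma}(\partial\Om).\tag{N}
\end{align}
As in \cite{H}, condition (N) is considered only for $p>2$. The norms of $A,\hh,f,g$ are always taken in these spaces.

\begin{prop}\label{known}
Let $U=\{x_n>\phi(x')\}$ with $0\in\overline U$, where $\partial U$ is allowed to miss $B_1$. Let $u$ be a weak solution of \eqref{eq} in $U\cap B_1$, with {\rm(D)} or {\rm(N)} on $\partial U\cap B_1$. Suppose that $A\ge L^{-1}I$, and that $\|u\|_{L^\infty}$, $\|\nabla\phi\|_{C^\gamma}$ and the norms of $A,\hh,f,g$ are at most $L$. There are $\beta,c,C>0$, depending only on $n,p,q,L$, such that:
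\begin{enumerate}
\item[(a)] $\|u\|_{C^{1,\beta}(\overline{U\cap B_{3/4}})}\le C$;
\item[(b)] if $|\nabla u(0)|\ge1$, then $\|u\|_{C^{1,\gamma}(\overline{U\cap B_c})}\le C$.
\end{enumerate}
\end{prop}

\begin{remark}
Both parts are known. By means of the Newtonian potential, $f$ is the divergence of a $C^\gamma$ field, so \eqref{eq} has the form $\dv\mathbf A(x,\nabla u)=0$. Part (a) is then the local form of Lieberman's theorems \cite{Li}; see also \cite[Propositions 2.3 and 2.4]{H}.

For (b), part (a) shows that near the origin $\nabla u$ stays in a small ball about $\nabla u(0)$. Expand $\mathbf A(x,\cdot)$ to first order at $\nabla u(0)$ and cut off the remainder outside the double of this ball. The new field has bounded and uniformly elliptic $\partial_\zeta\mathbf A$, and satisfies $|\mathbf A(x,\zeta)-\mathbf A(y,\zeta)|\le C(1+|\zeta|)|x-y|^\gamma$. For such fields, solutions with $C^{1,\gamma}$ Dirichlet data or $C^\gamma$ conormal data satisfy $C^{1,\gamma}$ estimates in every dimension; see \cite{GG} and \cite[Theorems 4.1 and 5.1]{H}.
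\end{remark}

In the next two theorems $x_0\in\partial\Om$, and $u$ is a bounded weak solution of \eqref{eq} in $\Om\cap B_{r_0}(x_0)$. The boundary condition is imposed on $\partial\Om\cap B_{r_0}(x_0)$. Constants depend only on $n,p,q,r_0,\Om$, $\|u\|_{L^\infty}$, the ellipticity of $A$ and the norms of $A,\hh,f,g$.

\begin{theorem}\label{main1}
Let $n\ge2$ and $1<p<\infty$, and let $u$ satisfy {\rm(D)}. Then
\begin{equation}\label{pt}
|\nabla u(x)-\nabla u(z)|\le C|x-z|^\gamma
\end{equation}
for all $z\in\partial\Om\cap B_{r_0/2}(x_0)$ and all $x\in\overline\Om\cap B_{r_0/2}(x_0)$.
\end{theorem}

To allow interior points $z$ we need the following property of $(n,p,\gamma)$.
\begin{itemize}
\item[(H)] If $v$ is $p$-harmonic near $0\in\R^n$, $v(0)=0$ and $\nabla v(0)=0$, then
$$\liminf_{r\to0}\,r^{-1-\gamma}\sup_{B_r}|v|=0.$$
\end{itemize}

\begin{theorem}\label{main2}
Let $n\ge2$ and let $u$ satisfy {\rm(D)} or {\rm(N)}. Suppose that $2<p\le17/8$ or, more generally, that {\rm(H)} holds. Then
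$$\|u\|_{C^{1,\gamma}(\overline{\Om\cap B_{r_0/2}(x_0)})}\le C.$$
Under the same hypothesis, local solutions of \eqref{eq} belong to $C^{1,\gamma}_{loc}$.
\end{theorem}

\begin{remark}
The exponent $\gamma$ is optimal in both theorems, even for $A=I$, $g=0$ and a flat boundary. For $p>2$ this follows from \eqref{ex}. For $p\le2$, take $u=u(x_n)$ with $u(0)=0$ and $(u')^{p-1}=1+x_n^\Gamma$.
\end{remark}

\begin{remark}
Property (H) holds for $n=2$ and all $p$ by \cite{IM}, so Theorem \ref{main2} contains the main theorems of \cite{H}. By \cite[Proposition 4.2]{MWZ2}, (H) holds whenever the $C^{p'}$ conjecture holds for $(n,p)$. This includes the large $p$ of \cite{MWZ1}.

A solution which does not depend on $x_n$ satisfies (N) with $g=0$ on $\{x_n=0\}$ when $A=I$. A Neumann version of Theorem \ref{main1} would therefore imply the interior conjecture in dimension $n-1$.
\end{remark}

\section{Proof of the main results}

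Put $E=\overline\Om\cap B_{7r_0/8}(x_0)$ and $E'=\overline\Om\cap B_{3r_0/4}(x_0)$. By Proposition \ref{known}(a), $\nabla u$ is bounded and continuous on $E$. For $z\in E'$, $K\ge1$ and small $r$, let
\begin{equation}\label{scale}
u_r(x)=\frac{u(z+rx)-u(z)}{Kr^{1+\gamma}} .
\end{equation}
In the rescaled domain, $u_r$ solves a problem of the same type, with
$$A_r=A(z+r\,\cdot),\qquad \hh_r=\frac{\hh(z+r\,\cdot)-\hh(z)}{(Kr^\gamma)^{p-1}},\qquad f_r=\frac{rf(z+r\,\cdot)}{(Kr^\gamma)^{p-1}}$$
and a boundary datum $g_r$. On the unit ball we have
\begin{equation}\label{data}
\|\hh_r\|+\|f_r\|\le CK^{1-p},\qquad \|g_r\|\le C\big(K^{-1}+|u_r(y)|+|\nabla u_r(y)|\big),
\end{equation}
where $y$ is any point of the rescaled boundary in $B_1$. The first bound follows from $(p-1)\gamma\le\Gamma$. For the second, the top order seminorm of $g_r$ is at most $C/K$, and the boundary condition controls its lower order terms at $y$.

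As in \cite{ATU,H}, we treat separately the scales above and below $|\nabla u(z)|^{1/\gamma}$. The use of variable radii in the iteration is taken from \cite{STU,MWZ2}.

\subsection{Proof of Theorem \ref{main1}}
We first show that the boundary analogue of (H) is always true.

\begin{lemma}\label{flat}
Let $v\in C^1(B_1^+\cup B_1')$ be $p$-harmonic in $B_1^+$, with $v=0$ on $B_1'$ and $\nabla v(0)=0$. Let $M(r)=\sup_{B_r^+}|v|$. Then $\liminf_{r\to0}r^{-1-\gamma}M(r)=0$.
\end{lemma}

\begin{proof}
Suppose that $M(r)\ge cr^{1+\gamma}$ for all small $r$. Since $\gamma<1$, there are $r_k\to0$ with $M(r_k/2)\ge M(r_k)/4$. By Proposition \ref{known}(a), a subsequence of $v(r_k\,\cdot)/M(r_k)$ converges in $C^1_{loc}(B_1^+\cup B_1')$ to a $p$-harmonic function $w\not\equiv0$. It satisfies $w=0$ on $B_1'$ and $\nabla w(0)=0$. By the strong maximum principle and Hopf's lemma \cite{V}, $w$ takes both signs. Hence, for large $k$,
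$$\sup_{B_{r_k}^+}v^+\cdot\sup_{B_{r_k}^+}v^-\ge c'M(r_k)^2\ge c''r_k^{2(1+\gamma)}.$$
Theorem \ref{two} bounds the left side by $Cr_k^{2\mu}$ with $\mu>1+\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{step}
There is $\delta=\delta(n,p,q)\in(0,1/2)$ with the following property. Let $u$ be as in Proposition \ref{known}, with condition {\rm(D)}, $\phi(0)=0$, $u(0)=0$ and $|u|\le1$. Suppose that $|\nabla u(0)|$, $\|\nabla\phi\|_{C^\gamma}$ and the norms of $A-I,\hh,f,g$ are at most $\delta$. Then
$$\sup_{U\cap B_\rho}|u|\le\rho^{1+\gamma}\quad\text{for some }\rho\in[\delta,1/2].$$
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_k,\phi_k$ with $\delta=1/k$. By Proposition \ref{known}(a), a subsequence of $u_k(x',x_n+\phi_k(x'))$ converges in $C^1(\overline{B_{2/3}^+})$ to a function $v$. It is $p$-harmonic, vanishes on $B_{2/3}'$ and has $\nabla v(0)=0$. Moreover $\sup_{B_\rho^+}|v|\ge\rho^{1+\gamma}$ for all $\rho\le1/2$. After a dilation this contradicts Lemma \ref{flat}.
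\end{proof}

\begin{lemma}\label{growth}
Let $u$ satisfy {\rm(D)} and let $z\in E'\cap\partial\Om$. Then
\begin{equation}\label{G}
|\nabla u(x)|\le C\big(|\nabla u(z)|+|x-z|^\gamma\big)\quad\text{for all }x\in E.
\end{equation}
\end{lemma}

\begin{proof}
After an affine change of variables, $z=0$, $A(0)=I$ and $\partial\Om$ is tangent to $\{x_n=0\}$ at $0$. Put $r_*=|\nabla u(0)|^{1/\gamma}$. Choose $r_1$ so small that, for $r\le r_1$, the rescaled boundary and $A_r$ satisfy the hypotheses of Lemma \ref{step}. If $r_*\le r\le r_1$, then $|\nabla u_r(0)|\le1/K$. By \eqref{data} with $y=0$, we can fix $K$ so large that all the smallness hypotheses of that lemma hold for these $r$, and also $|u_{r_1}|\le1$.

Suppose that $r_k\ge r_*$ and $|u_{r_k}|\le1$. Lemma \ref{step} gives $r_{k+1}\in[\delta r_k,r_k/2]$ with $|u_{r_{k+1}}|\le1$. By induction,
$$|u_r|\le\delta^{-1-\gamma}\quad\text{in the unit ball, whenever }r_*\le r\le r_1 .$$
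For these $r$, Proposition \ref{known}(a) gives $|\nabla u|\le Cr^\gamma$ in $\Om\cap B_{r/2}$. Now take $r=\max\{r_*,3|x|\}$. If this number exceeds $r_1$, then \eqref{G} follows from the bound for $\nabla u$ on $E$.
\end{proof}

\begin{lemma}\label{upgrade}
Let $u$ satisfy {\rm(D)} or {\rm(N)}. If \eqref{G} holds at a point $z\in E'$, then \eqref{pt} holds for this $z$ and all $x\in E$.
\end{lemma}

\begin{proof}
We may assume that $\nabla u(z)\ne0$. Take $K=1$ and $r=c_0|\nabla u(z)|^{1/\gamma}$ in \eqref{scale}, with a fixed small $c_0\le1$. By \eqref{G}, $u_r$ and $\nabla u_r$ are bounded in the unit ball. By \eqref{data}, so are the data. Since $|\nabla u_r(0)|\ge1$, Proposition \ref{known}(b) gives \eqref{pt} for $|x-z|<cr$. For $|x-z|\ge cr$ we have $|\nabla u(z)|\le C|x-z|^\gamma$, and \eqref{pt} follows from \eqref{G}.
\end{proof}

Lemmas \ref{growth} and \ref{upgrade} prove Theorem \ref{main1}.

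\subsection{Proof of Theorem \ref{main2}}
By Theorem \ref{inner}, (H) holds if $2<p\le17/8$. So we assume (H).

Lemma \ref{step} now also holds in a full ball, because (H) replaces Lemma \ref{flat} in its proof. It holds with condition (N) as well. In that case the limit $v$ satisfies the homogeneous conormal condition, so its even reflection is $p$-harmonic and (H) applies. The proof of Lemma \ref{growth} uses only Lemma \ref{step}, \eqref{data} and Proposition \ref{known}. It therefore gives \eqref{G} in two further situations:
\begin{enumerate}
\item[(i)] at points $z\in E'\cap\partial\Om$ under condition (N);
\item[(ii)] at $z=0$, for $x\in B_{1/2}$, when $u$ is a bounded solution in $B_1$.
\end{enumerate}
By (ii) and the proof of Lemma \ref{upgrade}, local solutions are in $C^{1,\gamma}_{loc}$. By (i) and Lemma \ref{upgrade}, \eqref{pt} holds for $z\in E'\cap\partial\Om$ under either boundary condition.

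By Lemma \ref{upgrade}, it remains to prove \eqref{G} uniformly for $z\in\Om\cap B_{r_0/2}(x_0)$. Let $d$ be the distance from $z$ to $\partial\Om$. If $d\ge r_0/8$, then (ii) applies at a fixed scale. Otherwise we apply \eqref{pt} twice at a nearest boundary point and obtain
\begin{equation}\label{near}
|\nabla u(x)|\le|\nabla u(z)|+C(|x-z|+d)^\gamma\quad\text{for }x\in E.
\end{equation}
This gives \eqref{G} if $|x-z|\ge d/2$ or $|\nabla u(z)|\ge d^\gamma$. In the remaining case, \eqref{near} shows that $u_d$, with $K=1$, is a bounded solution in $B_1$ with bounded data. Applying (ii) to $u_d$ and scaling back gives \eqref{G}. \qed

\section{Homogeneous Dirichlet case}

In this section $\lambda=p'$ if $p>2$, and $\lambda$ is any number in $(1,2)$ if $p\le2$.

\begin{theorem}\label{two}
There are $\mu>\lambda$ and $C$, depending only on $n,p,\lambda$, with the following property. If $v$ is $p$-harmonic in $B_1^+$, vanishes continuously on $B_1'$ and satisfies $|v|\le1$, then
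$$\sup_{B_r^+}v^+\cdot\sup_{B_r^+}v^-\le Cr^{2\mu}\quad\text{for }0<r\le1/2 .$$
\end{theorem}

Put $m=p-1$ and $\kappa=\sqrt m-1$. For a unit vector $\xi$ let $S_\xi=I+\kappa\,\xi\otimes\xi$, so that $S_\xi^2=I+(p-2)\,\xi\otimes\xi$. For $x\ne y$ let
$$\omega=\frac{x-y}{|x-y|},\qquad R=I-2\,\omega\otimes\omega .$$
Let $\Phi(x,y)$ be a $C^2$ function. We call a pair of unit vectors $(\xi,\xi')$ \emph{admissible} at $(x,y)$ if $\xi\wedge\nabla_x\Phi=0$ and $\xi'\wedge\nabla_y\Phi=0$. For such a pair we set $V_i=(S_\xi e_i,S_{\xi'}Re_i)\in\R^{2n}$ and
\begin{equation}\label{defE}
\cE[\Phi]=\sum_{i=1}^n\langle D^2\Phi\,V_i,V_i\rangle+m\big(|\nabla_x\Phi|^2+|\nabla_y\Phi|^2\big).
\end{equation}

\begin{lemma}\label{touch}
Let $v$ be $p$-harmonic near $\hat x$ and near $\hat y$, with $v(\hat x)>0>v(\hat y)$. Suppose that $\sqrt{-v(x)v(y)}-e^{\Phi(x,y)/2}$ has a local maximum $c\ge0$ at $(\hat x,\hat y)$. Then $\cE[\Phi]\ge0$ at this point for some admissible pair.
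\end{lemma}

\begin{proof}
A $p$-harmonic function is a viscosity solution of the normalized equation \cite{JLM,KMP}. That is, if $\varphi\in C^2$ touches it from above, then $\tr(S_\xi^2D^2\varphi)\ge0$ at the contact point for some unit vector $\xi$ with $\xi\wedge\nabla\varphi=0$. It follows that every $(\zeta,X)$ in the closed superjet of $\log v$ or of $\log(-v)$ satisfies
\begin{equation}\label{jet}
\tr(S_\xi^2X)+m|\zeta|^2\ge0\quad\text{for some unit vector $\xi$ with }\xi\wedge\zeta=0 .
\end{equation}

Let $\Psi=2\log(e^{\Phi/2}+c)$. Then $\log v(x)+\log(-v(y))-\Psi$ has a local maximum at $(\hat x,\hat y)$. For each $\varepsilon>0$, the theorem on sums \cite[Theorem 3.2]{CIL} gives elements $(\nabla_x\Psi,X)$ and $(\nabla_y\Psi,Y)$ of the two closed superjets with
$$\begin{pmatrix}X&0\\0&Y\end{pmatrix}\le D^2\Psi+\varepsilon(D^2\Psi)^2 .$$
Choose $\xi,\xi'$ by \eqref{jet}, evaluate this inequality on the $V_i$, and sum. Letting $\varepsilon\to0$ along a subsequence, we get $\cE[\Psi]\ge0$ for an admissible pair.

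With $\tau=e^{\Phi/2}/(e^{\Phi/2}+c)\in(0,1]$ we have
$$\nabla\Psi=\tau\nabla\Phi,\qquad D^2\Psi=\tau D^2\Phi+\tfrac12\tau(1-\tau)\nabla\Phi\otimes\nabla\Phi .$$
Also
$$\sum_i\langle\nabla\Phi,V_i\rangle^2=m|\nabla_x\Phi+R\nabla_y\Phi|^2\le2m\big(|\nabla_x\Phi|^2+|\nabla_y\Phi|^2\big).$$
Hence $\cE[\Psi]\le\tau\cE[\Phi]$.
\end{proof}

For distinct points $x,y$ of the upper half-space, and for $a,b\in(0,1)$ with $a+b=\lambda$, define
$$Z=\frac{|x-y|^2}{4x_ny_n},\qquad \Phi_a=\lambda\log(x_ny_n)+a\log Z .$$
Up to an additive constant, $\Phi_a=a\log|x-y|^2+b\log(x_ny_n)$. The next lemma is the main computation.

\begin{lemma}\label{comp}
The following statements hold for every admissible pair.
\begin{enumerate}
\item[(i)] If $p\le2$ and $a=\lambda/2$, then $\cE[\Phi_a]<0$.
\item[(ii)] Let $p>2$ and $a=\lambda/2$, and suppose that $p\le5$ or $Z\ge(p-2)/6$. Then $\cE[\Phi_a]\le0$, with equality only if $x_n=y_n=|x-y|/2$.
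\item[(iii)] If $p>5$, $a=1-1/m$ and $Z\le(p-2)/6$, then $\cE[\Phi_a]<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling and symmetry we may assume that $|x-y|=1$ and $\sigma:=x_n-y_n=\omega_n\in[0,1]$. Put
$$P=\frac b{2ax_n},\quad Q=\frac b{2ay_n},\quad T=\sigma^2PQ,\quad \mathbf p=\omega+Pe_n,\quad \mathbf q=-\omega+Qe_n .$$
Then $\nabla_x\Phi_a=2a\mathbf p$, $\nabla_y\Phi_a=2a\mathbf q$, and
\begin{equation}\label{PQ}
Q-P=\frac{2a}b\,\sigma PQ,\qquad PQ=\frac{b^2}{a^2}Z,\qquad (Q-P)^2=4ZT .
\end{equation}
Let $s=|\xi\wedge\omega|$, $s'=|\xi'\wedge\omega|$ and $t=|\xi\wedge R\xi'|$. Admissibility gives
\begin{equation}\label{adm}
s=P|\xi\wedge e_n|,\qquad s'=Q|\xi'\wedge e_n| .
\end{equation}

The Hessian of $\log|\cdot|^2$ at $\omega$ is $2R$. So $\log|x-y|^2$ contributes to the sum in \eqref{defE} the amount
$$2\big[\tr(RS_\xi^2)+\tr(RS_{\xi'}^2)-2\tr(S_\xi S_{R\xi'})\big]=-8m+4(m-1)(s^2+s'^2)+4\kappa^2t^2 .$$
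Here we used $\tr(RS_\xi^2)=n-2+(m-1)(2s^2-1)$ and $\tr(S_\xi S_{R\xi'})=n+m-1-\kappa^2t^2$. Note that $n$ has cancelled. By \eqref{adm}, the term $b\log x_n$ contributes
$$-\frac b{x_n^2}\big(m-(m-1)|\xi\wedge e_n|^2\big)=-\frac{4a^2}b\big(mP^2-(m-1)s^2\big),$$
and likewise for $b\log y_n$. Finally,
$$|\mathbf p|^2+|\mathbf q|^2=2+P^2+Q^2-\frac{4a}bT .$$
Adding these terms, we obtain
\begin{equation}\label{master}
\begin{split}
\frac{b}{4am}\,\cE[\Phi_a]={}&-2b(1-a)-a(1-b)(P^2+Q^2)-4a^2T\\
&+\frac{\lambda(m-1)}m(s^2+s'^2)+\frac{b\kappa^2}m\,t^2 .
\end{split}
\end{equation}

We claim that
\begin{equation}\label{t}
t^2\le\frac{\lambda^2}{b^2}\,T\qquad\text{and}\qquad t^2\le\frac{4\lambda^2}{a^2}\,ZT .
\end{equation}
We have $R\mathbf q=(1-2\sigma Q)\omega+Qe_n$, so $\mathbf p\wedge R\mathbf q=\frac{2\lambda}b\sigma PQ\,\omega\wedge e_n$ by \eqref{PQ}. If $\mathbf q\ne0$, this gives
$$t^2=\frac{4\lambda^2}{b^2}\,T\,\frac{PQ(1-\sigma^2)}{|\mathbf p|^2|\mathbf q|^2}.$$
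The first bound follows from $|\mathbf p|^2\ge2P(1+\sigma)$ and $|\mathbf q|^2\ge2Q(1-\sigma)$. The second follows from $|\mathbf p|^2\ge1$ and $|\mathbf q|^2\ge1-\sigma^2$. If $\mathbf q=0$, then $\sigma=Q=1$ and $P=b/(b+2a)$. The right sides in \eqref{t} are then $\lambda^2/(\lambda^2-a^2)$ and $4\lambda^2/(\lambda+a)^2$. Both exceed $1$, so \eqref{t} holds in this case too.

\smallskip
\emph{Case (i).} Here $\kappa^2\le1-m$ and $2b=\lambda$. Also $t\le s+s'$, so $t^2\le2(s^2+s'^2)$. Hence the second line of \eqref{master} is nonpositive, while the first is negative.

\smallskip
\emph{Case (ii).} Here $a=b=(m+1)/(2m)$. Let $w=\langle\xi,\omega-Pe_n\rangle$ and $w'=\langle\xi',\omega+Qe_n\rangle$. By admissibility, $|\xi\wedge(\omega-Pe_n)|=2s$ and $|\xi'\wedge(\omega+Qe_n)|=2s'$. Thus
$$4s^2=1+P^2-2\sigma P-w^2,\qquad 4s'^2=1+Q^2+2\sigma Q-w'^2 .$$
Admissibility also gives
\begin{equation}\label{w}
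|w|\,|\mathbf p|=|1-P^2|,\qquad |w'|\,|\mathbf q|=|1-Q^2| .
\end{equation}
We multiply \eqref{master} by $m/b$ and use $\sigma(Q-P)=2T$ and $t^2\le4T$. This yields
\begin{align*}
\frac{\cE[\Phi_a]}{4a}&=-\frac{m-1}2(w^2+w'^2)-4T+\kappa^2t^2\\
&\le-\frac{m-1}2(w^2+w'^2)+4(m-2\sqrt m)\,T .
\end{align*}
If $p\le5$, the last term is nonpositive.

Now let $p>5$ and $PQ=Z\ge(m-1)/6$, so that $PQ>1/2$. Then
$$|\mathbf p|^2+|\mathbf q|^2\le2+P^2+Q^2\le\tfrac32(P+Q)^2.$$
By \eqref{w}, the Cauchy--Schwarz inequality and \eqref{PQ},
$$w^2+w'^2\ge\frac{(Q^2-P^2)^2}{|\mathbf p|^2+|\mathbf q|^2}\ge\frac23(Q-P)^2=\frac83ZT\ge\frac49(m-1)T .$$
Therefore
$$\frac{\cE[\Phi_a]}{4a}\le-\frac{(m-1)^2-18(m-2\sqrt m)}{2(m-1)}\,(w^2+w'^2).$$
With $k=\sqrt m-2>0$, the numerator equals $(3-2k)^2+8k^3+k^4>0$.

In both ranges of $p$ we conclude that $\cE[\Phi_a]\le0$, with equality only if $w=w'=0$. By \eqref{w} this forces $P=Q=1$, that is, $x_n=y_n=1/2$.

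\smallskip
\emph{Case (iii).} Write $\alpha=1/m<1/4$. Then $a=1-\alpha$, $b=2\alpha$, and the hypothesis reads $\alpha Z\le a/6$. By \eqref{adm} we have $s'\le Q$, and $s<P$ because $\mathbf p_n>0$. Moreover,
$$\frac{\kappa^2\lambda^2}{ma^2}=\frac{(1+\alpha)^2}{(1+\sqrt\alpha)^2}\le1.$$
So \eqref{master}, the second bound in \eqref{t}, and \eqref{PQ} give
\begin{align*}
\frac b{4am}\,\cE[\Phi_a]&<-4\alpha^2+3\alpha a(P^2+Q^2)-4a^2T+8\alpha ZT\\
&=4\alpha^2\Big(\frac{6\alpha Z}a-1\Big)+\big((12a+8)\alpha Z-4a^2\big)T\\
&\le\Big(\frac43a-2a^2\Big)T\le0 .\qedhere
\end{align*}
\end{proof}

We now assemble the barrier. Let $\Phi^0=\Phi_{\lambda/2}$ if $p\le5$. If $p>5$, put $Z_0=(p-2)/6$ and
$$\Phi^0=\lambda\log(x_ny_n)+\min\Big\{\Big(1-\frac1m\Big)\log\frac Z{Z_0},\ \frac\lambda2\log\frac Z{Z_0}\Big\}.$$
Since $1-1/m>\lambda/2$, the first branch is active for $Z\le Z_0$ and the second for $Z\ge Z_0$, as Lemma \ref{comp} requires. We call $\{Z=Z_0\}$ the \emph{ridge}. For $p\le5$ the ridge is empty. Fix $\psi\in C_c^\infty(\R)$ with $\psi'(0)=0$ and $\psi''(0)=-1$, and set
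$$\Phi^\varepsilon=\Phi^0+\varepsilon\psi(\log Z),\qquad \cN=\frac1{|x-y|}+\frac1{x_n}+\frac1{y_n}.$$

\begin{lemma}\label{strict}
There are $\varepsilon,\eta>0$ such that $\Phi=\Phi^\varepsilon$ has the following property. Let $(x,y)$ lie off the ridge, and let $\widetilde\Phi$ be a $C^2$ function with
\begin{equation}\label{close}
|\nabla(\widetilde\Phi-\Phi)|\le\eta\cN,\qquad |D^2(\widetilde\Phi-\Phi)|\le\eta\cN^2\qquad\text{at }(x,y).
\end{equation}
Then $\cE[\widetilde\Phi]<0$ at $(x,y)$ for every pair admissible for $\widetilde\Phi$.
\end{lemma}

\begin{proof}
We use the following fact twice. Up to dilations and horizontal translations, the pairs $(x,y)$ with $\log Z$ in a given compact interval form a compact set.

We first show that, for small $\varepsilon>0$, we have $\cE[\Phi^\varepsilon]<0$ on each closed branch, for all admissible pairs. Outside the support of $\psi(\log Z)$ this is Lemma \ref{comp}. Suppose that it fails along a sequence $\varepsilon_k\to0$, normalized by $|x-y|=1$. By compactness and Lemma \ref{comp}, we are in case (ii), and a subsequence of the points converges to a pair with $x_n=y_n=1/2$. Near this pair both gradients are nonzero, so $\cE[\Phi^\varepsilon]$ is a smooth function of $(x,y,\varepsilon)$ on the branch in question. At the limit pair we have $Z=1$ and
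$$\xi'=\pm R\xi,\qquad \nabla_x\log Z=2(\omega-e_n)\perp\xi,\qquad \nabla_y\log Z=R\nabla_x\log Z.$$
Since $\psi'(0)=0$, it follows that there
$$\partial_\varepsilon\cE[\Phi^\varepsilon]=-\sum_i\langle\nabla\log Z,V_i\rangle^2=-32 .$$
As $\cE[\Phi^0]\le0$ on the branch, we get $\cE[\Phi^{\varepsilon_k}]<0$ for large $k$, a contradiction. We fix such an $\varepsilon$.

Suppose now that no $\eta$ works. Take counterexamples with $\eta_k\to0$, dilated so that $\cN=1$. Along a subsequence, $\omega,\xi,\xi'$ converge and one of three cases occurs.
\begin{itemize}
\item $Z$ converges in $(0,\infty)$. In the limit this contradicts the first step.
\item $Z\to0$. Then $1/x_n\to0$, $1/y_n\to0$ and $|x-y|\to1$. The vectors $\xi,\xi'$ become parallel to $\omega$, and $\cE[\widetilde\Phi_k]\to-8ma(1-a)<0$.
\item $Z\to\infty$. Then $1/|x-y|\to0$ and, along a further subsequence, $(1/x_n,1/y_n)\to(X,Y)$ with $X+Y=1$. If $X>0$ then $\xi\to\pm e_n$, and if $Y>0$ then $\xi'\to\pm e_n$. So $\cE[\widetilde\Phi_k]\to-mb(1-b)(X^2+Y^2)<0$.
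\end{itemize}
In the last two cases $a,b$ are the exponents of the relevant branch. Each case gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\Phi$ and $\eta$ be as in Lemma \ref{strict}, and put
$$d=\big(|x-y|^2+4x_ny_n\big)^{1/2}\le|x|+|y| .$$
Since $1/d\le\cN$, we can fix $\delta>0$ so that $\mu=\lambda+\delta<2$ and $\Phi+2\delta\log d$ satisfies \eqref{close} with $\eta/2$ in place of $\eta$. Let $W=d^\delta e^{\Phi/2}$. It extends continuously, by zero, to the pairs with $x=y$ or $x_ny_n=0$.

The quotient $W/d^\mu$ is a function of $Z$. It is comparable to $Z^{a/2}$ as $Z\to0$ and to $Z^{-b/2}$ as $Z\to\infty$, with exponents $a,b\in(0,1)$. Hence
$$c\,d^{\mu-2}|x-y|\sqrt{x_ny_n}\le W\le Cd^\mu .$$
As $\cN\,|x-y|\sqrt{x_ny_n}\ge d/2$, it follows that
\begin{equation}\label{WN}
W\cN\ge c\,d^{\mu-1},\qquad W\cN^2\ge c\qquad\text{for }d\le1 .
\end{equation}
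Choose an even integer $N\ge2$ with $1-1/N\ge\mu-1$, and let $\chi=2^N(|x|^2+|y|^2)^{N/2}$. We claim that for large $L$,
$$F:=\sqrt{v^+(x)v^-(y)}-LW-\chi\le0\quad\text{on }\overline{B_{1/2}^+}\times\overline{B_{1/2}^+}.$$
This gives the theorem, because $LW+\chi\le Cr^\mu$ for $x,y\in B_r^+$.

Suppose that $F$ has a positive maximum at $(\hat x,\hat y)$. Then $v(\hat x)>0>v(\hat y)$ and $\chi(\hat x,\hat y)<1$. So $\hat x$ and $\hat y$ are distinct interior points of $B_{1/2}^+$.

The maximum is not on the ridge. There $W=\min\{W_1,W_2\}$ with $W_1=W_2$ and $\nabla W_1\ne\nabla W_2$, because $\nabla Z\ne0$. Both of the $C^1$ functions $\sqrt{-v(x)v(y)}-LW_i-\chi$ would have a maximum at $(\hat x,\hat y)$, which is impossible.

The odd reflection of $v$ is $p$-harmonic, so $|v(x)|\le Cx_n$ in $B_{1/2}^+$. Hence $\chi\le Cd$ at $(\hat x,\hat y)$. By \eqref{WN}, at this point
$$|\nabla\chi|\le C\chi^{1-1/N}\le Cd^{\mu-1}\le CW\cN,\qquad |D^2\chi|\le C\le CW\cN^2 .$$
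Near $(\hat x,\hat y)$ define
$$\widetilde\Phi=2\log\big(LW+\chi-\chi(\hat x,\hat y)\big).$$
We have $|\nabla\log W|\le C\cN$. Therefore, at $(\hat x,\hat y)$, the first and second derivatives of $\widetilde\Phi-2\log W$ are bounded by $C\cN/L$ and $C\cN^2/L$ respectively. For $L\ge L_0(n,p,\lambda)$, Lemma \ref{strict} gives $\cE[\widetilde\Phi]<0$ for all admissible pairs. But $\sqrt{-v(x)v(y)}-e^{\widetilde\Phi/2}$ has a positive local maximum at $(\hat x,\hat y)$. This contradicts Lemma \ref{touch}.
\end{proof}

\section{Homogeneous interior case}

The argument in this section is an $L^2$ estimate of Cordes type. We use the Gaussian measure, so that the constants do not depend on $n$. Following the quadratic part of the solution across scales is the approach of \cite{Le,O2}. As in \cite{O2}, we measure it by the difference of its extreme eigenvalues.

\begin{theorem}\label{inner}
If $n\ge2$ and $2<p\le17/8$, then {\rm(H)} holds for every $\gamma\le1/(p-1)$.
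\end{theorem}

\begin{proof}
Put $\epsilon=p-2\le1/8$. For $\lambda=p'$ we have
$$\frac{2-\lambda}\epsilon=\frac1{1+\epsilon}\ge\frac89,\qquad \frac\epsilon{3-\lambda}=\frac{\epsilon(1+\epsilon)}{1+2\epsilon}\le\frac9{80}.$$
So we can fix $p'<\mu<\lambda<2$ with
\begin{equation}\label{num}
\frac{2-\lambda}\epsilon\ge0.888,\qquad \frac{6\epsilon^2}{(3-\lambda)^2}\le0.08 .
\end{equation}

\emph{Step 1: an entire solution.} Suppose that $v$ violates (H), and let $M(r)=\sup_{B_r}|v|$. Then $r^{-\mu}M(r)\to\infty$ as $r\to0$. So there are $r_k\to0$ such that $r_k$ maximizes $r^{-\mu}M(r)$ on $[r_k,\bar r]$, for a fixed small $\bar r$. A subsequence of $v(r_k\,\cdot)/M(r_k)$ converges in $C^1_{loc}(\R^n)$ to a $p$-harmonic function $w$ with
$$w(0)=0,\qquad\nabla w(0)=0,\qquad\sup_{B_1}|w|=1,\qquad|w(x)|\le(1+|x|)^\mu.$$
In particular $w$ is not affine. We move the origin to a point where $\nabla w\ne0$, so that $w$ is smooth near $0$.

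Since $p<3$, we have $w\in W^{2,2}_{loc}$ and
$$\int_{B_\rho}|D^2w|^2\le C\rho^{-2}\int_{B_{2\rho}}|\nabla w|^2;$$
see \cite{MW,DPZZ}. By the interior gradient estimate, the right side is at most $C\rho^{n+2\mu-4}$ for $\rho\ge1$. Let $\xi=\nabla w/|\nabla w|$, with $\xi=e_1$ on the critical set. Since $D^2w=0$ almost everywhere on that set,
\begin{equation}\label{nd}
\Delta w=-\epsilon\langle D^2w\,\xi,\xi\rangle\quad\text{a.e. in }\R^n .
\end{equation}

\emph{Step 2: Hermite expansion.} Let $\mathbb E$ and $\|\cdot\|$ denote the integral and the $L^2$ norm for the standard Gaussian measure. Matrices carry the Frobenius norm. For $s\in\R$ put
$$w_s(x)=e^{-\lambda s}w(e^sx),\qquad F_s=-\epsilon^{-1}\Delta w_s.$$
By Step 1, $\|D^2w_s\|$ is $O(e^{(\mu-\lambda)s})$ as $s\to\infty$ and $O(e^{(2-\lambda)s})$ as $s\to-\infty$. So it belongs to $L^2(\R,ds)$.

Let $\Pi_j$ be the projection onto the Hermite polynomials of degree $j$, on which $-\Delta+x\cdot\nabla$ equals $j$. Recall that $D^2\Pi_j=\Pi_{j-2}D^2$ and $\|D^2\Pi_j\varphi\|^2=j(j-1)\|\Pi_j\varphi\|^2$. From $\partial_sw_s=x\cdot\nabla w_s-\lambda w_s$ we get
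$$\partial_s\Pi_jw_s=(j-\lambda)\Pi_jw_s-\epsilon\,\Pi_jF_s.$$
For $j\ge2$ we have $\Pi_jw_s\to0$ as $s\to\infty$, and therefore
\begin{equation}\label{duh}
\Pi_jw_s=\epsilon\int_0^\infty e^{-(j-\lambda)t}\,\Pi_jF_{s+t}\,dt .
\end{equation}

Let $H_s=\mathbb E\,D^2w_s$. With maxima taken over orthonormal pairs $\theta,\theta'\in\R^n$, define
\begin{align*}
\ell(s)&=\max\,\langle H_s\theta,\theta'\rangle, & h(s)&=\|D^2w_s-H_s\|,\\
k(s)&=\max\,\mathbb E\big[\langle x,\theta\rangle\langle x,\theta'\rangle F_s\big], & r(s)&=\Big\|\sum_{j\ge3}\Pi_jF_s\Big\| .
\end{align*}
We write $\ell,h,k,r$ for the norms of these functions in $L^2(\R)$. Gaussian integration by parts gives $\langle H_s\theta,\theta'\rangle=\mathbb E[\langle x,\theta\rangle\langle x,\theta'\rangle w_s]$. Also $j(j-1)/(j-\lambda)^2$ decreases for $j\ge3$. So \eqref{duh}, Young's convolution inequality and \eqref{num} give
\begin{equation}\label{lin}
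k\ge0.888\,\ell,\qquad h^2\le0.08\,r^2 .
\end{equation}

\emph{Step 3: conclusion.} The number $\ell(s)$ is half the difference of the extreme eigenvalues of $H_s$. Let $c_s$ be their average. By \eqref{nd},
$$|F_s-c_s|\le\ell(s)+|D^2w_s-H_s|\quad\text{a.e.}$$
The function $\langle x,\theta\rangle\langle x,\theta'\rangle$ lies in the range of $\Pi_2$. It has $L^2$ norm $1$ and $L^1$ norm $2/\pi$. Hence
$$k(s)\le\tfrac2\pi\ell(s)+h(s),\qquad k(s)^2+r(s)^2\le(\ell(s)+h(s))^2.$$
Taking norms in $s$ and using \eqref{lin}, we find
$$h\ge\Big(0.888-\frac2\pi\Big)\ell\ge\frac\ell4$$
and
$$h^2\le0.08\big((\ell+h)^2-0.788\,\ell^2\big)\le0.08\,(1+8+16\cdot0.212)\,h^2\le0.992\,h^2 .$$
So $h=\ell=0$, and $D^2w$ is a constant multiple of $I$. By \eqref{nd} this multiple is zero. Thus $w$ is affine, a contradiction.
\end{proof}

\end{document}
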